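\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{euscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{sectsty}
\subsectionfont{\normalfont\itshape}
\subsubsectionfont{\normalfont\itshape}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\Vx}{\mathsf{Vertex}}
\newcommand{\QM}{\mathsf{QM}^\circ}
\newcommand{\MC}{\widehat{\mathscr{M}}_C}
\newcommand{\Diff}{\operatorname{Diff}(\mathsf{A}^\vee)}
\newcommand{\Yn}{\mathsf{Y}_{-n\alpha}(\mathfrak{sl}_2)}

\title{Chern polynomial recursions and shifted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of Tamagni's theorem that the cohomological vertex function of $GL_n/B$ intertwines the monodromy matrix of the open Toda chain with the generators of a quantized Coulomb branch. The proof rests on a three-term recursion for tautological Chern polynomials, which follows from one polynomial division and one telescoping sum. It uses no Hecke modifications, wall-crossing formulas or contour integrals. As a consequence, we recover the surjection from a shifted Yangian onto the convolution homology of the affine Grassmannian of $GL_n$.
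\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper gives a short proof of the main result of \cite{Tam}, Theorem 4.1 there, and of its application to shifted Yangians, Theorem 4.2 there. Nothing proved in \cite{Tam} is assumed.

\subsection{Toda operators and shift operators}\label{operators}

\subsubsection{}
The vertex function of $X=GL_n/B$ counts quasimaps $\mathbb{P}^1\to X$. It depends on variables $z=(z_1,\dots,z_n)$ that record degrees, and on equivariant parameters $a=(a_1,\dots,a_n)$ and $\eps$. Throughout, $\eps$ is any nonzero complex number and $a$ is generic. In particular $a_i-a_j\notin\eps\mathbb{Z}$ for $i\ne j$.

On the $z$-side, put $p_k=\eps z_k\partial_{z_k}$ and form the monodromy matrices of the open Toda chain \cite{Skl}:
\begin{equation}
L_k(x)=\begin{bmatrix}x-p_k&z_k^{-1}\\-z_k&0\end{bmatrix},\qquad
S_k(x)=L_k(x)\cdots L_1(x)=\begin{bmatrix}A_k(x)&B_k(x)\\C_k(x)&D_k(x)\end{bmatrix},\qquad S_0=1.
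\end{equation}
The entry $A_k$ is monic of degree $k$ in $x$, and the other entries have smaller degree.

\subsubsection{}
On the $a$-side, difference operators act from the right. Rational functions of $a$ act by multiplication, and $u_i=e^{\eps\partial/\partial a_i}$ acts by $(f\cdot u_i)(a)=f(a-\eps e_i)$, where $e_i$ is the $i$-th unit vector. Thus $r(a)u_i=u_i\,r(a-\eps e_i)$. Set
\begin{equation}
\begin{gathered}
Q(x)=\prod_{i=1}^n(x-a_i),\qquad
\widehat U^\pm(x)=\pm\sum_{i=1}^n u_i^{\pm1}\prod_{j\ne i}\frac{x-a_j}{a_i-a_j},\\
\widetilde Q(x)=\bigl(\widehat U^+(x)\widehat U^-(x-\eps)+1\bigr)\,Q(x-\eps)^{-1}.
\end{gathered}
\end{equation}
We read $\widetilde Q(x)$ as a Laurent series in $x^{-1}$. It will turn out to be a polynomial.

\subsection{Statement of results}

\subsubsection{}
Let $\Vx^\theta$ be the vertex function with $z_k$ replaced by $(-1)^{k-1}z_k$. The identity to be proved (Theorem \ref{main}) is
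\begin{equation}\label{intertwine}
S_n(x)\cdot\Vx^\theta=\Vx^\theta\cdot
\begin{bmatrix}Q(x)&\widehat U^+(x)\\ \widehat U^-(x)&\widetilde Q(x)\end{bmatrix}.
\end{equation}
We prove it separately for the contribution of each of the $n!$ torus-fixed flags.

\subsubsection{}
Write $\langle Q_k(x)\rangle$ for the count with the Chern polynomial of the rank $k$ tautological bundle inserted at $0\in\mathbb{P}^1$. The whole proof turns on the recursion (Proposition \ref{recursion})
\begin{equation}\label{threeterm}
\langle Q_{k+1}(x)\rangle=(x-p_{k+1})\langle Q_k(x)\rangle-\frac{z_k}{z_{k+1}}\langle Q_{k-1}(x)\rangle .
\end{equation}
The operators $A_k(x)$ obey the same recursion, so inserting $Q_k(x)$ has the effect of applying $A_k(x)$. The cases $k=n$ and $k=n-1$ give the first column of \eqref{intertwine}. The second column is then forced, because $S_n(x)$ has quantum determinant $1$.

\subsection{Application to Coulomb branches}
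The coefficients of $Q$ and $\widehat U^\pm$ lie in the convolution algebra $\MC$ of the affine Grassmannian of $GL_n$. From \eqref{intertwine} we deduce that $\MC$ embeds in the differential operators in $z$ and is a quotient of $\Yn$ (Theorem \ref{quotient}). The only geometric input for this step is the known description of $\MC$ by minuscule monopole operators.

\subsection{Outline of the paper}
Section \ref{loc} writes the vertex function as a sum over fixed points. Section \ref{proof} proves \eqref{threeterm} and \eqref{intertwine}. Section \ref{yang} contains the application to Coulomb branches.

\subsection{Relation to other work and future directions}

\subsubsection{Relation to prior work}
The proof in \cite{Tam} transports all four operators in \eqref{intertwine} from each node of the flag quiver to the next. This takes moduli spaces of Hecke-modified quasimaps at every node, doubly modified ones for $\widetilde Q$, a wall-crossing formula, and rules for commuting insertions. The division of $Q_{k+1}$ by $Q_k$ already appears there, with the remainder interpreted as a twisted count. The top left entry of \eqref{intertwine} goes back to Givental--Kim \cite{GK} and Braverman \cite{Bra}.

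The closest earlier argument is that of Kharchev and Lebedev \cite{KL1,KL2}, who obtain the corresponding relations for Mellin--Barnes Whittaker functions; see also \cite{GKL}. Our summand is a discrete form of their integrand, and we take from them the use of the quantum determinant to deduce one shift relation from the other. Their argument is also an induction that carries the shift relations through every rank, and it needs growth estimates to move contours. To reach the vertex function from it, one would further have to expand the integral in residues and separate the resulting series.

The simplification here is that \eqref{threeterm} involves Chern polynomials alone. No shift operator is needed at an intermediate rank, and every sum is finite in each degree. Relations of the same shape hold at $\eps=0$ in quasimap quantum cohomology \cite{ZZ}, and telescoping is the usual source of discrete Dyson--Schwinger equations \cite{Nek,BGG}. For Yangian surjections onto more general Coulomb branches, see \cite{BFN2,Wee,BT}.

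\subsubsection{Other targets}
The proof of \eqref{threeterm} sees only three adjacent nodes of the quiver, so it may adapt to partial flag varieties. We do not pursue this, nor do we treat the separate $K$-theoretic result \cite[Theorem 3.1]{Tam}.

\section{Quasimaps and fixed points}\label{loc}
In this section we recall the vertex function and compute it by localization. The computation is standard (compare \cite{BF}), and we include it to fix signs.

\subsection{The vertex function}

\subsubsection{}
Let $W$ have basis $w_1,\dots,w_n$, and let $V_1\subset\dots\subset V_n=W$ be the tautological flag on $X$. The space $\QM$ parametrizes flags of subsheaves
\[
0=\mathscr V_0\subset\mathscr V_1\subset\dots\subset\mathscr V_n=W\otimes\mathscr O_{\mathbb{P}^1},\qquad \operatorname{rk}\mathscr V_k=k,
\]
which are subbundles near $\infty$. It is smooth, with tangent space \cite{Lau,CKM}
\begin{equation}\label{tangent}
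T\QM=\sum_{k=1}^{n-1}\Bigl(\operatorname{Ext}^\bullet(\mathscr V_k,\mathscr V_{k+1})-\operatorname{Ext}^\bullet(\mathscr V_k,\mathscr V_k)\Bigr).
\end{equation}
Let $\mathsf A\subset GL_n$ be the diagonal torus. As in \cite{Tam}, the torus $\mathbb{C}^\times_\eps\times\mathsf A$ acts with weight $\eps$ on $T_0\mathbb{P}^1$ and with weight $-a_i$ on $w_i$.

\subsubsection{}
Put $\Gamma_\eps(y)=(-2\pi\eps)^{-1/2}(-\eps)^{y/\eps}\,\Gamma(y/\eps)$, so that $\Gamma_\eps(y+\eps)=-y\,\Gamma_\eps(y)$. The vertex function is the equivariant integral, defined by localization,
\begin{equation}\label{vertex}
\Vx(z,a)=\int_{\QM}\operatorname{ev}_\infty^*\Bigl(\Gamma_\eps(T^*X+\eps)\prod_{k=1}^n z_k^{(c_1(V_{k-1})-c_1(V_k))/\eps}\Bigr)\prod_{k=1}^n z_k^{\deg\mathscr V_{k-1}-\deg\mathscr V_k}.
\end{equation}
Here $\Gamma_\eps(T^*X+\eps)$ is the product of $\Gamma_\eps(\xi+\eps)$ over the Chern roots $\xi$ of $T^*X$. We set $\zeta_k=(-1)^{k-1}z_k$, fix branches of $\log\zeta_k$, and define $\Vx^\theta(z,a)=\Vx(\zeta,a)$. Identities between such series are understood coefficientwise in $z$.

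\subsubsection{A remark on the Gamma class}
In \cite{Tam} the cohomological vertex function is defined as the limit of a $K$-theoretic one with prefactor $1/\varphi_q(qT^*X)$, under the rule $1/\varphi_q\to\Gamma_\eps$. This limit is \eqref{vertex}. The display in \cite[\S4.2.3]{Tam} has $TX$ in place of $T^*X$. We take that to be a misprint, since with $TX$ the bottom left entry of \eqref{intertwine} would fail in degree zero for $n=2$.

\subsection{A sum over patterns}

\subsubsection{}
Define $\gamma:\mathbb{C}\to\mathbb{C}$ by $\gamma(y)=\Gamma_\eps(y)$ for $y\notin\eps\mathbb{Z}$, and on $\eps\mathbb{Z}$ by
\[
\gamma(-m\eps)=\frac{1}{m!\,\eps^m}\quad(m\ge0),\qquad \gamma(m\eps)=0\quad(m>0).
\]
Then
\begin{equation}\label{gamma}
\gamma(y+\eps)=-y\,\gamma(y)\qquad\text{for all }y\in\mathbb{C}.
\end{equation}
A \emph{pattern} is an array $v=(v_{ki})_{1\le i\le k\le n}$ with $v_{ki}=a_i+\eps d_{ki}$, where $d_{ki}\in\mathbb{Z}$ and $d_{ni}=0$. No inequalities are imposed. With $|v_k|=\sum_i v_{ki}$ and $|v_0|=0$, put
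\begin{equation}\label{omega}
\omega(v)=\prod_{k=1}^n\zeta_k^{(|v_k|-|v_{k-1}|)/\eps}\;
\prod_{k=1}^{n-1}\frac{\prod_{i\le k,\;j\le k+1}\gamma(v_{k+1,j}-v_{ki})}{\prod_{i,j\le k}\gamma(v_{kj}-v_{ki})},
\qquad \Psi(z,a)=\sum_v\omega(v).
\end{equation}
The denominators never vanish, and $\omega(v)\ne0$ exactly when $d_{ki}\ge d_{k+1,i}$ for all $i\le k<n$. In that case all $d_{ki}\ge0$. The monomial in $\omega(v)$ equals $\zeta^{a/\eps}\prod_{k<n}(\zeta_k/\zeta_{k+1})^{\sum_i d_{ki}}$, so each monomial receives finitely many nonzero contributions.

\subsubsection{}
\begin{prop}\label{fixed}
We have $\Vx^\theta(z,a)=\sum_{\sigma\in\mathfrak S_n}\Psi(z,\sigma a)$.
\end{prop}

\begin{proof}
A torus-fixed subsheaf of $W\otimes\mathscr O$ splits along the lines $\mathscr Ow_i$. Hence the fixed points over the standard flag are
\[
\mathscr V_k=\bigoplus_{i\le k}\mathscr O(-d_{ki}[0])\,w_i,\qquad d_{ki}\ge d_{k+1,i},\quad d_{ni}=0 .
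\]
The weights of $\mathscr V_k|_0$ are the $-v_{ki}$, and the powers of $z$ in \eqref{vertex} give the monomial in \eqref{omega}.

The class \eqref{tangent} is a signed sum of terms $H^\bullet(\mathscr L)$, with one line bundle $\mathscr L$ for each factor $\gamma(y)$ in \eqref{omega}. This bundle has weight $-y$ at $0$ and weight $-y_\infty$ at $\infty$, where $y_\infty=a_j-a_i$. If its degree is $m$, then $-y=-y_\infty+m\eps$. Its cohomology has weights $-y_\infty+r\eps$, with $0\le r\le m$ in $H^0$ and $m<r<0$ in $H^1$.

If $i\ne j$, then by \eqref{gamma} the inverse Euler class of $H^\bullet(\mathscr L)$ is $\gamma(y)/\Gamma_\eps(y_\infty+\eps)$. The weights $y_\infty$, counted with signs, make up $T^*X$, so these denominators cancel the Gamma class. If $i=j$, then $m\ge0$ and the weights are $0,\eps,\dots,m\eps$. The zero weights cancel between the two terms of \eqref{tangent}, and the others contribute $1/(m!\,\eps^m)=\gamma(y)$.

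So the fixed point contributes $\omega(v)$. The other fixed flags are obtained by permuting the $a_i$.
\end{proof}

\section{Cohomological computations: the intertwining property}\label{proof}
From here on we use only \eqref{gamma} and \eqref{omega}.

\subsection{The three-term recursion}
For a function $F$ of patterns, write $\langle F\rangle=\sum_v\omega(v)F(v)$. Put $Q_k(x)=\prod_{i\le k}(x-v_{ki})$, the Chern polynomial of $\mathscr V_k|_0$. Thus $Q_0=1$ and $Q_n=Q$.

\begin{prop}\label{recursion}
The recursion \eqref{threeterm} holds for $0\le k<n$, with the last term omitted when $k=0$. Consequently
\begin{equation}\label{QA}
\langle Q_k(x)\rangle=A_k(x)\,\Psi\qquad(0\le k\le n).
\end{equation}
\end{prop}

\begin{proof}
The operator $p_{k+1}$ multiplies $\omega(v)$ by $|v_{k+1}|-|v_k|$. This settles $k=0$. For $k\ge1$, divide $R=Q_{k+1}+(z_k/z_{k+1})\,Q_{k-1}$ by $Q_k$, and write the remainder in Lagrange form:
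\[
R(x)=\bigl(x-|v_{k+1}|+|v_k|\bigr)Q_k(x)+\sum_{i=1}^k R(v_{ki})\,\ell_i,
\qquad \ell_i=\prod_{j\ne i}\frac{x-v_{kj}}{v_{ki}-v_{kj}} .
\]
So \eqref{threeterm} follows once we show that $\langle R(v_{ki})\,\ell_i\rangle=0$ for each $i$.

Let $y=v_{ki}$, and let $v'$ be obtained from $v$ by replacing $y$ with $y+\eps$. The numerator of $\ell_i$ does not involve $y$, and the monomial in $\omega$ is multiplied by $\zeta_k/\zeta_{k+1}=-z_k/z_{k+1}$. By \eqref{gamma}, the factors of $\omega$ linking $y$ to the adjacent rows satisfy
\begin{align*}
Q_{k+1}(y+\eps)\prod_j\gamma(v_{k+1,j}-y-\eps)&=\prod_j\gamma(v_{k+1,j}-y),\\
\prod_j\gamma(y+\eps-v_{k-1,j})&=(-1)^{k-1}Q_{k-1}(y)\prod_j\gamma(y-v_{k-1,j}).
\end{align*}
The only other dependence of $\omega\ell_i$ on $y$ is through the $k-1$ denominators $s\,\gamma(s)\gamma(-s)$, where $s=y-v_{kj}$ and $j\ne i$. By \eqref{gamma}, each changes sign under $s\mapsto s+\eps$. Altogether,
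\[
Q_{k+1}(y+\eps)\,(\omega\ell_i)(v')=-\frac{z_k}{z_{k+1}}\,Q_{k-1}(y)\,(\omega\ell_i)(v).
\]
The map $v\mapsto v'$ permutes the patterns, so summing over $v$ gives $\langle R(v_{ki})\,\ell_i\rangle=0$.

Finally, $A_{k+1}=(x-p_{k+1})A_k+z_{k+1}^{-1}C_k$, with $C_0=0$ and $C_k=-z_kA_{k-1}$ for $k\ge1$. Hence both sides of \eqref{QA} satisfy \eqref{threeterm}, and they agree for $k=0$.
\end{proof}

\subsection{Vertex function and monodromy matrix}

\begin{theorem}\label{main}
For every $n\ge1$,
\[
L_n(x)\cdots L_1(x)\cdot\Vx^\theta=\Vx^\theta\cdot
\begin{bmatrix}Q(x)&\widehat U^+(x)\\ \widehat U^-(x)&\widetilde Q(x)\end{bmatrix}.
\]
The same identity holds with $\Vx^\theta$ replaced by any one of its summands $\Psi(z,\sigma a)$.
\end{theorem}

\begin{proof}
The operators on the right are $\mathfrak S_n$-invariant, so by Proposition \ref{fixed} it suffices to treat $\Psi$. We suppress $z$ and go column by column.

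\subsubsection{}
The top left entry is \eqref{QA} with $k=n$. Next, raise $a_j$ by $\eps$. The allowed values of the rows $k<n$ do not change, and by \eqref{gamma} each $\omega(v)$ is multiplied by $\zeta_n\prod_i(v_{n-1,i}-a_j)=z_nQ_{n-1}(a_j)$. So \eqref{QA} with $k=n-1$ gives
\begin{equation}\label{Cshift}
\Psi(a+\eps e_j)=z_nA_{n-1}(a_j)\Psi(a)=-C_n(a_j)\Psi(a).
\end{equation}
Since $\deg C_n<n$, interpolation at $a_1,\dots,a_n$ yields $C_n(x)\Psi=\Psi\cdot\widehat U^-(x)$.

\subsubsection{}
For every $k$ we have the quantum determinant identity
\begin{equation}\label{qdet}
D_k(x)A_k(x-\eps)-B_k(x)C_k(x-\eps)=1 .
\end{equation}
It is clear for $k=0$. For $k\ge1$, drop the index $k$ from $z,p$ and the index $k-1$ from $A,B,C,D$, and let a prime denote evaluation at $x-\eps$. The left side is
\[
-zB\bigl((x-\eps-p)A'+z^{-1}C'\bigr)+\bigl((x-p)B+z^{-1}D\bigr)zA'=DA'-BC',
\]
because $(x-p)z=z(x-\eps-p)$. This proves \eqref{qdet} by induction.

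Take $k=n$ and $x=a_j$ in \eqref{qdet}, and apply it to $\Psi(a-\eps e_j)$. By the top left entry, $A_n(a_j-\eps)$ kills this series. By \eqref{Cshift}, $-C_n(a_j-\eps)$ sends it to $\Psi(a)$. Hence $B_n(a_j)\Psi(a)=\Psi(a-\eps e_j)$, and interpolation yields $B_n(x)\Psi=\Psi\cdot\widehat U^+(x)$.

Since operators in $z$ commute with operators in $a$, the three entries already proved give
\[
\Psi\cdot\widetilde Q(x)\,Q(x-\eps)=\bigl(B_n(x)C_n(x-\eps)+1\bigr)\Psi=D_n(x)A_n(x-\eps)\Psi=Q(x-\eps)\,D_n(x)\Psi .
\]
Dividing by $Q(x-\eps)$ gives the last entry.
\end{proof}

\section{Coulomb branches as Yangian quotients}\label{yang}
We now turn Theorem \ref{main} into a statement about algebras.

\subsection{Generators of the Coulomb branch}

\subsubsection{}
Let $\MC=H_*^{\mathbb{C}^\times_\eps\ltimes GL_n(\mathscr O)}(\mathrm{Gr}_{GL_n})$, with $\eps$ specialized to our fixed value. For $1\le k\le n$ and a symmetric polynomial $f$ in $k$ variables, put
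\[
E_k^\pm[f]=\sum_{|I|=k}\ \prod_{i\in I}u_i^{\pm1}\cdot\frac{f(a_I)}{\prod_{i\in I,\,j\notin I}(a_i-a_j)},
\qquad a_I=(a_i)_{i\in I}.
\]
We quote one fact: \emph{localization identifies $\MC$ with the algebra of difference operators generated by the $E_k^\pm[f]$ and the symmetric polynomials in $a$.} The embedding and the formulas for minuscule classes are in \cite[Appendix A]{BFN2}. Generation by these classes is in \cite[Remark 6.7]{BFN1} and \cite{Wee}.\footnote{These sources write the shifts on the right, which amounts to conjugating by the Vandermonde determinant. They also let $f$ depend symmetrically on the $a_j$ with $j\notin I$. This adds nothing, since such an $f$ is a sum of products of symmetric polynomials in $a_I$ and in $a$.}

\subsubsection{}
The next argument is an instance of the shuffle algebra method of \cite{FT}.

\begin{prop}\label{generate}
The coefficients of $Q(x)$ and $\widehat U^\pm(x)$ generate $\MC$.
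\end{prop}

\begin{proof}
The expansion of $\pm\widehat U^\pm(x)Q(x)^{-1}$ at $x=\infty$ has coefficients $E_1^\pm[t^m]$, $m\ge0$. So the algebra $\mathcal B$ in question is generated by these and the symmetric polynomials, and it remains to show that $E_k^\pm[f]\in\mathcal B$. We treat the sign $+$; for the other sign, replace $\eps$ by $-\eps$.

Apply the linear map $t_1^{m_1}\cdots t_k^{m_k}\mapsto E_1^+[t^{m_1}]\cdots E_1^+[t^{m_k}]\in\mathcal B$ to
\[
F=f(t_1,\dots,t_k)\;t_2t_3^2\cdots t_k^{k-1}\prod_{r<s}(t_r-t_s+\eps).
\]
Expand the result as a sum over sequences $(i_1,\dots,i_k)$ and move all shifts to the left. In each term $F$ is evaluated at $t_r=a_{i_r}-\eps\,\#\{s>r:i_s=i_r\}$.

If an index repeats, two successive occurrences $r<s$ give $t_r-t_s+\eps=0$, and the term vanishes. Otherwise $t_r=a_{i_r}$, and with $I=\{i_1,\dots,i_k\}$ the denominator of the term is
\[
\prod_{i\in I,\,j\notin I}(a_i-a_j)\ \prod_{r<s}(t_r-t_s+\eps)(t_s-t_r).
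\]
The term is therefore the $I$-th summand of $E_k^+[f]$ times $t_2t_3^2\cdots t_k^{k-1}/\prod_{r<s}(t_s-t_r)$. By the Vandermonde formula, these ratios sum to $1$ over the orderings of $I$. So the image of $F$ is $E_k^+[f]$.
\end{proof}

\subsection{The shifted Yangian}

\subsubsection{}
Following \cite{FPT}, $\Yn$ is generated by the coefficients of a $2\times2$ matrix $T(x)$ of Laurent series in $x^{-1}$, subject to three conditions:
\begin{enumerate}
\item $(x-y)[T_{ij}(x),T_{lm}(y)]=\eps\bigl(T_{lj}(x)T_{im}(y)-T_{lj}(y)T_{im}(x)\bigr)$, which is the $RTT$ relation;
\item $T_{22}(x)T_{11}(x-\eps)-T_{12}(x)T_{21}(x-\eps)=1$;
\item $T=\left[\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right]
\left[\begin{smallmatrix}g_1&0\\0&g_2\end{smallmatrix}\right]
\left[\begin{smallmatrix}1&e\\0&1\end{smallmatrix}\right]$, where $e,f=O(x^{-1})$ and $g_1,g_2$ have leading terms $x^n,x^{-n}$.
\end{enumerate}
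Let $\Diff$ be the algebra generated by the $z_k^{\pm1}$ and $p_k$. The following is well known \cite{Skl,FPT}.

\begin{prop}\label{toda}
The assignment $T(x)\mapsto S_n(x)$ defines a homomorphism $\Yn\to\Diff$.
\end{prop}

\begin{proof}
For the matrix $L_k(x)$, with $L=L_k(0)$, condition 1 reads $[L_{ij},L_{lm}]=\eps(\delta_{j1}\delta_{l1}L_{im}-\delta_{i1}\delta_{m1}L_{lj})$. This follows from $[p_k,z_k^{\pm1}]=\pm\eps z_k^{\pm1}$ and $L_{22}=0$. The $RTT$ relation passes to products of matrices with mutually commuting entries, hence to $S_n$. Condition 2 is \eqref{qdet}.

In condition 3 we have $g_1=A_n$, $e=A_n^{-1}B_n$ and $f=C_nA_n^{-1}$, which have the required form. Moreover $g_2^{-1}$ is the bottom right entry of $S_n^{-1}$. It is monic of degree $n$, because $L_k(x)^{-1}=\left[\begin{smallmatrix}0&-z_k^{-1}\\z_k&x+\eps-p_k\end{smallmatrix}\right]$.
\end{proof}

\subsubsection{}
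\begin{theorem}\label{quotient}
For each $M\in\MC$ there is a unique $P\in\Diff$ with $P\cdot\Vx^\theta=\Vx^\theta\cdot M$. The map $M\mapsto P$ is an algebra isomorphism from $\MC$ onto the image of $\Yn$. In particular, $T(x)\mapsto S_n(x)$ determines a surjection
\[
\Yn\twoheadrightarrow\MC,\qquad
T(x)\mapsto\begin{bmatrix}Q(x)&\widehat U^+(x)\\ \widehat U^-(x)&\widetilde Q(x)\end{bmatrix}.
\]
\end{theorem}

\begin{proof}
The pairs $(P,M)$ satisfying the displayed relation form a subalgebra of $\Diff\times\MC$. We claim that for such a pair, $P=0$ if and only if $M=0$.

Keeping only the monomials $\zeta^{a/\eps}z^m$ with $m\in\mathbb{Z}^n$ gives $P\Psi=\Psi\cdot M$. Order these monomials lexicographically in $m$. The lowest term of $\Psi$ is $c(a)\zeta^{a/\eps}$, where $c(a)=\prod_{i<j}\Gamma_\eps(a_j-a_i)\ne0$. Write $P=\sum_m z^mP_m(p)$ and $M=\sum_m u^{-m}r_m(a)$. If $P\ne0$, the least $m$ with $P_m\ne0$ gives $P\Psi$ the nonzero lowest term $P_m(a)\,c(a)\,z^m\zeta^{a/\eps}$. If $M\ne0$, the least $m$ with $r_m\ne0$ gives $\Psi\cdot M$ the nonzero lowest term $r_m(a)\,c(a+\eps m)\,\zeta^m\zeta^{a/\eps}$. This proves the claim.

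By Theorem \ref{main}, the subalgebra contains the pairs formed by corresponding coefficients of the two matrices in \eqref{intertwine}. Their first components generate the image of $\Yn$ by Proposition \ref{toda}, and their second components generate $\MC$ by Proposition \ref{generate}. By the claim, these pairs generate the graph of an isomorphism between the two algebras, and $P$ is determined by $M$.
\end{proof}

The isomorphism sends $\widetilde Q(x)$ to $D_n(x)$. So $\widetilde Q(x)$ is a polynomial with coefficients in $\MC$, of degree $n-2$ when $n\ge2$, and it agrees with the class of that name in \cite{Tam}.

\end{document}
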